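\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathbb{E}^{!o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TC}{\mathtt{TC}}
\newcommand{\TCL}{\mathtt{TC_l}}
\newcommand{\gA}{\gamma_{\mathtt{ALOHA}}}
\newcommand{\gC}{\gamma_{\mathtt{CSMA}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the High-SIR Outage and Transmission Capacity Laws
for General Fading and Node Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage probability of a wireless network is rarely computable when the
transmitter locations are dependent. Ganti, Andrews and Haenggi showed that at
a low transmitter density $\eta$ it behaves like $\gamma\eta^\kappa$, with
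$\kappa=1$ for ALOHA and $\kappa=\alpha\nu/2$ for CSMA, and that these
exponents are extreme. Here $\alpha$ is the path loss exponent and $\nu$ is the
diversity order of the desired link. In this paper we give a short proof of
this result and of the resulting transmission capacity formulas. We construct
the networks of all densities on one probability space, after which both limits
follow by dominated convergence. No series expansion is needed, and the
analyticity, Lipschitz and moment-growth assumptions on the fading are replaced
by one leading term and one moment. A packing argument shows that
$\kappa\le\alpha\nu/2$ for every stationary protocol. We also correct the CSMA
constant, and show that the capacity theorem for Rayleigh fading needs a
regularity condition, which its original proof uses in a stronger form.
\end{abstract}

\section{Introduction}
The reliability of a link in a large wireless network depends on where the other
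active transmitters are. When they form a Poisson point process (PPP), the outage
probability $Q$ can often be written down. A medium access control (MAC) protocol
that keeps transmitters apart destroys this model, and one turns to asymptotics.

The main result of Ganti, Andrews and Haenggi \cite{GAH} is the low-density law
\begin{equation}
Q(\eta)\sim\gamma\eta^{\kappa}\quad(\eta\to0),\qquad
\TC(\epsilon)\sim(\epsilon/\gamma)^{1/\kappa}\quad(\epsilon\to0),
\label{eq:law}
\end{equation}
where $\eta$ is the transmitter density and $\TC(\epsilon)$ is the transmission
capacity (TC) at outage level $\epsilon$. It is stated in seven parts: the range
$1\le\kappa\le\alpha\nu/2$ (Theorems 1 and 2), the values of $\gamma$ and
$\kappa$ for ALOHA and for carrier sense multiple access (CSMA) (Theorems 3 and
4), and the TC formulas (Theorems 5--7). Our objective is a simpler,
self-contained proof of all seven. We keep the numbering of the arXiv version of
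\cite{GAH}, to which all comparisons refer.

\subsection{Background and Related Work}
For Rayleigh fading, the outage law is due to Giacomelli, Ganti and Haenggi
\cite{GGH}. The extension to general fading in \cite{GAH} is hardest for CSMA.
There the fading distribution is expanded in a power series, every moment of the
interference is written in terms of product densities, and the series is
estimated using the asymptotic number of integer partitions. For ALOHA, the
network is truncated, the active subsets are enumerated, and two limits are
exchanged. The factorial moment expansion of \cite{GBA} also applies away from
the limit, but its error bounds use higher-order product densities and
derivatives of the fading distribution.

The closest argument to ours is that of Guo and Haenggi \cite{GH}; see also
\cite[Sec.~III-A]{GHG}. For a \emph{fixed} point process and a vanishing
signal-to-interference ratio (SIR) threshold, they use dominated convergence to
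express the outage through one moment of the interference. In \eqref{eq:law} the
point process and its Palm distribution change with $\eta$, so that argument does
not apply directly. We make it apply to CSMA by embedding all the rescaled
networks in the infinite-intensity Mat\'ern process. That process is known, as
the intact grains of the dead leaves model \cite{AHM}.

Our other ingredients also have precedents. The identity used for ALOHA is the
standard device for size-biasing a sum \cite{AGK}. Coupling by uniform marks
appears in \cite{GAH} as a way to prove monotonicity. Sphere packing is used in
\cite{GGH} to motivate a hypothesis for the upper bound on $\kappa$; we use a
quantitative form to remove that hypothesis. Our inversion lemma is an elementary
case of the theory of asymptotic inverses \cite{BKS}. The proof of
Theorem~\ref{thm:lower} condenses the one in \cite{GAH}, and the bounds
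\eqref{eq:bonf} are also from that paper. We prove each of these steps below.

\subsection{Overview of Contributions and Organization}
The simplifications are the following.
\begin{enumerate}
\item The CSMA limit follows from one coupling and one deterministic bound. The
power series, the higher moments and the partition estimates disappear. Product
densities serve only to write the constant as an explicit integral.
\item The ALOHA limit is read off from an exact formula for $Q(\eta)/\eta$,
without truncation or a Lipschitz condition.
\item A single packing bound gives $\kappa\le\alpha\nu/2$ without Condition B.2
of \cite{GAH}. It also replaces the two monotonicity lemmas and the generating
functional estimates used there for the TC, so Condition C.1 of \cite{GAH} is
not needed either.
\end{enumerate}

Two statements of \cite{GAH} are false as printed, and we prove corrected
versions. First, the CSMA constant in Theorems 4 and 6 lacks a factor
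$\pi^{\alpha\nu/2}$ and needs further changes when $\nu\ge2$
(Section~\ref{sec:constant}). Second, Theorem 7 omits a convexity assumption that
its proof invokes. We prove it under a weaker assumption and give a
counterexample to the printed statement. Theorems 1, 2, 3 and 5 are proved with
the original conclusions and weaker hypotheses. We do not revisit the discussion
of thermal noise in \cite{GAH}.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:bounds} bounds
$\kappa$. Sections~\ref{sec:aloha} and \ref{sec:csma} treat ALOHA and CSMA, and
Section~\ref{sec:tc} treats the TC. Most proofs are in the appendices.
Table~\ref{tab:one} lists the main symbols.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Symbol & Description\\ \hline
$\Phi$, $\Phi_t$ & all nodes (density $1$), active nodes (density $\eta$)\\
$\EP$ & reduced Palm expectation\\
$\ell$, $\alpha$ & path loss function and exponent\\
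$r$, $R$ & receiver location, link length\\
$s$ & $\theta/\ell(R)$, where $\theta$ is the SIR threshold\\
$G$ & distribution function of the desired fading gain\\
$h_x$, $Y_x$ & fading gain and normalized power of interferer $x$\\
$Q(\eta)$ & outage probability\\
$S_1$, $B(x,u)$ & the square $[0,1]^2$, the open disc with center $x$ and radius $u$\\
\hline
\end{tabular}
\caption{Main symbols}
\label{tab:one}
\end{table}

\section{System Model and Metrics}
\label{sec:model}
The nodes form a simple, stationary and isotropic point process
$\Phi\subset\R^2$ of density one. The protocol activates a stationary and
isotropic subset $\Phi_t$ of density $\eta\in(0,1]$, and it can attain every
sufficiently small $\eta$. The path loss is a radial function with
\begin{equation}
(1+\|x\|^\alpha)^{-1}\le\ell(x)\le\|x\|^{-\alpha},\qquad\alpha>2.
\label{eq:loss}
\end{equation}
The two sides of \eqref{eq:loss} are the two models of \cite{GAH}.

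\subsection{Success Probability and Transmission Capacity}
The typical transmitter is at the origin $o$ and its receiver is at $r$, with
$\|r\|=R>0$. By isotropy we may fix $r$. The desired fading gain $W$ has
distribution function $G(t)=\mathbb{P}(W\le t)$. The interfering gains $h_x$ are
copies of a variable $h\ge0$. All gains are independent of each other and of the
locations. Put $s=\theta/\ell(R)$ and $Y_x=s\,h_x\ell(x-r)$. The SIR exceeds
$\theta$ exactly when $W>\sum_xY_x$, so the success probability is $1-Q(\eta)$,
where
\[
Q(\eta)=\EP\,G\Big(\sum_{x\in\Phi_t}Y_x\Big).
\]
The transmission capacity is
$\TC(\epsilon)=(1-\epsilon)\sup\{\eta:Q(\eta)<\epsilon\}$.

\subsection{Power Distributions}
We assume that, for some real $\nu\ge1$ and $c_0>0$,
\begin{equation}
G(t)\sim c_0t^\nu\quad(t\downarrow0),\qquad 0<\E[h^\nu]<\infty.
\label{eq:fading}
\end{equation}
Apart from the trivial case $h=0$, this follows from Conditions A.1 and A.4 of
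\cite{GAH}. Since $G$ is non-decreasing and at most one, there are constants
$c_G>0$ and $C_G\ge1$ such that
\begin{equation}
c_G\min\{1,t\}^\nu\le G(t)\le C_G\min\{1,t\}^\nu\le C_G\min\{1,t\},
\qquad t\ge0.
\label{eq:G}
\end{equation}

\subsection{Point Processes}
The reduced Palm expectation is defined by
\[
\eta\,\EP f(\Phi_t)=\E\sum_{x\in\Phi_t\cap S_1}f\big((\Phi_t-x)\setminus\{o\}\big),
\]
and in the same way for marked processes. Restricting this sum to the points with
marks in a set $A$ gives the \emph{selection rule}: the typical point of that
subprocess is the typical point of the whole process, conditioned on its mark
lying in $A$.

The product densities $\rho_\eta^{(k+1)}$, whose existence is assumed where they
appear, satisfy
\begin{equation}
\EP\sum_{x_1,\dots,x_k\in\Phi_t}^{\ne}f(x_1,\dots,x_k)
=\eta^{-1}\int_{\R^{2k}}f\,\rho^{(k+1)}_\eta,\qquad f\ge0,
\label{eq:campbell}
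\end{equation}
where the sum is over ordered tuples of distinct points. We write
$\mathcal{K}_\eta(B)=\eta^{-1}\EP\Phi_t(B)$ and
$C_\eta=\sup_x\mathcal{K}_\eta(S_1+x)$.

Since $\alpha>2$, the constant
$L=\sum_{z\in\Z^2}\sup_{x\in S_1+z}\min\{1,\|x\|^{-\alpha}\}$ is finite. Covering
the plane by the squares $S_1+y+z$ shows that, for every measure $M$ and point
$y$,
\begin{equation}
\int_{\R^2}\min\{1,\|x-y\|^{-\alpha}\}\,M(\mathrm{d}x)\le L\sup_xM(S_1+x).
\label{eq:squares}
\end{equation}

\section{Bounds on the Interference Scaling Exponent}
\label{sec:bounds}
If the transmitters do not form tight clusters, the outage is at most linear in
their density.

\begin{theorem}
\label{thm:lower}
Suppose that
\[
\text{B.1:}\qquad\limsup_{\eta\to0}C_\eta<\infty.
\]
Then $Q(\eta)=O(\eta)$. Hence $\kappa\ge1$ whenever
$Q(\eta)\sim\gamma\eta^\kappa$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
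\end{IEEEproof}

In the other direction, the plane has no room for most transmitters to be much
farther than $\eta^{-1/2}$ from all the others.

\begin{theorem}
\label{thm:upper}
There is a constant $c>0$, independent of the point process, such that
\[
Q(\eta)\ge c\,\eta^{\alpha\nu/2},\qquad 0<\eta\le1.
\]
Hence $\kappa\le\alpha\nu/2$ whenever $Q(\eta)\sim\gamma\eta^\kappa$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

This bound holds at every density. A small outage therefore forces a small
density, whether or not $Q$ is monotone.

\section{ALOHA Networks}
\label{sec:aloha}
Under ALOHA, the nodes of $\Phi$ are active independently with probability
$\eta$. The measure $\mathcal{K}_\eta$ then does not depend on $\eta$. Condition
B.1, a standing assumption in \cite{GAH}, reduces to $C_1<\infty$.

The idea is to divide the outage among the active interferers in proportion to
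their powers. With two of them, for example,
\[
G(Y_1+Y_2)=\frac{Y_1}{Y_1+Y_2}G(Y_1+Y_2)+\frac{Y_2}{Y_1+Y_2}G(Y_1+Y_2).
\]
The share of node $x$ is at most $C_G\min\{1,Y_x\}$ whatever the other nodes do,
and it tends to $G(Y_x)$ as they fall silent.

\begin{theorem}
\label{thm:aloha}
Let $\Phi$ have second-order product density $\rho^{(2)}$, with $C_1<\infty$.
Under ALOHA, $Q(\eta)\sim\gA\,\eta$ as $\eta\to0$, where
\[
\gA=\int_{\R^2}\E\big[G(s\,h\,\ell(x-r))\big]\rho^{(2)}(x)\dd x\in(0,\infty).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:aloha}.
\end{IEEEproof}

\section{CSMA Networks}
\label{sec:csma}
\subsection{CSMA Model}
As in \cite{GAH}, $\Phi$ is a PPP of density one with independent uniform marks in
$[0,1]$. A node is active if no node at distance less than $a$ has a smaller
mark. The sensing radius $a$ controls the density.

We construct these networks for all $a$ at once. Let $\Pi$ be a unit-rate PPP on
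$\R^2\times(0,\infty)$. Keep $(x,t)\in\Pi$ if the cylinder $B(x,1)\times(0,t)$
contains no point of $\Pi$. Let $\Psi$ be the set of kept locations, with marks
$t_x$, and put
\[
\Psi_a=\{x\in\Psi:t_x\le a^2\}.
\]
The map $(x,t)\mapsto(ax,t/a^2)$ preserves volume, so it turns the part of $\Pi$
below height $a^2$ into the marked process $\Phi$. Whether a point is kept depends
only on lower points. Hence
\begin{equation}
\Phi_t\ \text{has the same distribution as}\ a\Psi_a.
\label{eq:coupling}
\end{equation}
A point at height $t$ is kept with probability $e^{-\pi t}$. Thus $\Psi$ has
density $1/\pi$, $\Psi_a$ has density $(1-e^{-\pi a^2})/\pi$, and
\begin{equation}
\eta=\frac{1-e^{-\pi a^2}}{\pi a^2}\sim\frac1{\pi a^2},\qquad a\to\infty.
\label{eq:density}
\end{equation}
The heights are almost surely distinct, so any two points of $\Psi$ are at least
distance one apart.

\subsection{Asymptotic Success Probability}
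Let $\E_\Psi$ denote expectation under the Palm distribution of the marked process
$\Psi$, including the fading, and define
\[
J=\sum_{x\in\Psi\setminus\{o\}}h_x\|x\|^{-\alpha}.
\]
In view of \eqref{eq:coupling}, one expects the interference to be about
$a^{-\alpha}J$ and the outage to be about $c_0\E_\Psi[(sa^{-\alpha}J)^\nu]$. The
next theorem confirms this.

\begin{theorem}
\label{thm:csma}
Under CSMA, $Q(\eta)\sim\gC\,\eta^{\alpha\nu/2}$ as $\eta\to0$, where
\[
\gC=c_0\,s^\nu\,\pi^{\alpha\nu/2}\,\E_\Psi[J^\nu]\in(0,\infty).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:csma}.
\end{IEEEproof}

\subsection{The Spatial Contention Parameter}
\label{sec:constant}
For integer $\nu$, which is the case treated in \cite{GAH}, the moment is a finite
sum of explicit integrals.

\begin{lemma}
\label{lem:moment}
If $\nu\in\mathbb{N}$, then $\E_\Psi[J^\nu]=\pi A_I$, where
\begin{equation}
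A_I=\sum_{\{P_1,\dots,P_k\}}\int_{\R^{2k}}\tilde\rho^{(k+1)}(x_1,\dots,x_k)
\prod_{i=1}^k\|x_i\|^{-\alpha|P_i|}\,\E\big[h^{|P_i|}\big]\dd x_i
\label{eq:AI}
\end{equation}
and the sum is over the partitions of the set $\{1,\dots,\nu\}$. With $x_0=o$, the
function $\tilde\rho^{(k+1)}$ is zero if two of $x_0,\dots,x_k$ are at distance
less than one. Otherwise
\begin{equation}
\tilde\rho^{(k+1)}(x_1,\dots,x_k)=\sum_{\tau}\prod_{j=0}^k\frac1{U_{\tau,j}},
\qquad U_{\tau,j}=\operatorname{area}\Big(\bigcup_{i=0}^jB(x_{\tau(i)},1)\Big),
\label{eq:rho}
\end{equation}
where $\tau$ runs over the permutations of $\{0,\dots,k\}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:moment}.
\end{IEEEproof}

The constant printed in \cite[Thm.~4]{GAH} is $c_0\pi s^\nu A_I$. Ours differs in
three respects.
\begin{enumerate}
\item The factor $\pi^{\alpha\nu/2}$ appears when $a^{-\alpha\nu}$ is expressed in
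terms of $\eta$ by \eqref{eq:density}.
\item The sum \eqref{eq:AI} is over set partitions rather than integer
partitions. This supplies the multiplicities needed for $\nu\ge3$.
\item Formula \eqref{eq:rho} sums over the orderings of the marks instead of
multiplying one ordering by $(k+1)!$, and it imposes the hard core on every pair.
This matters for $\nu\ge2$.
\end{enumerate}
As a check, take Rayleigh fading, so that $\nu=c_0=\E[h]=1$. Let $U(u)$ be the
area of the union of two unit discs whose centers are $u$ apart. Then
$\tilde\rho^{(2)}(x)=2/(\pi U(\|x\|))$ for $\|x\|\ge1$, and $U(u)=2\pi$ for
$u\ge2$. Hence
\[
\gC=s\,\pi^{\alpha/2}\left(\frac{2^{3-\alpha}}{\alpha-2}
+4\pi\int_1^2\frac{u^{1-\alpha}}{U(u)}\dd u\right).
\]
After the substitution $u=\sqrt\pi\,v$, this is the constant found in \cite{GGH}
and in the Rayleigh corollary of \cite[Sec.~VII-B]{GAH}. Both contain the factor
$\pi^{\alpha/2}$.

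\section{Transmission Capacity}
\label{sec:tc}
All three TC theorems follow from one inversion lemma.

\begin{lemma}
\label{lem:invert}
Let $g>0$ be such that $g(\eta)/\eta$ is non-decreasing on some interval
$(0,\eta_0]$, and put $g^*(\epsilon)=\sup\{\eta\le\eta_0:g(\eta)\le\epsilon\}$.
If $f\ge Q$ and $f(\eta)\sim g(\eta)$ as $\eta\to0$, then
\[
\sup\{\eta:f(\eta)<\epsilon\}\sim\sup\{\eta:f(\eta)\le\epsilon\}
\sim g^*(\epsilon),\qquad\epsilon\to0.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:invert}.
\end{IEEEproof}

\subsection{TC of ALOHA Networks}
\begin{theorem}
\label{thm:tcaloha}
In the setting of Theorem~\ref{thm:aloha}, $\TC(\epsilon)\sim\epsilon/\gA$ as
$\epsilon\to0$.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:invert} with $f=Q$ and $g(\eta)=\gA\,\eta$.
\end{IEEEproof}

\subsection{TC of CSMA Networks}
\begin{theorem}
\label{thm:tccsma}
Under CSMA, $\TC(\epsilon)\sim(\epsilon/\gC)^{2/(\alpha\nu)}$ as $\epsilon\to0$.
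\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:invert} with $f=Q$ and $g(\eta)=\gC\,\eta^{\alpha\nu/2}$,
noting that $\alpha\nu/2>1$.
\end{IEEEproof}

\subsection{TC of General Networks with Rayleigh Fading}
Now let the protocol be arbitrary and $G(t)=1-e^{-t}$. Define
$\Delta(x)=\E[G(s\,h\,\ell(x-r))]$ and
\[
\mu_\eta=\eta^{-1}\int_{\R^2}\Delta(x)\rho_\eta^{(2)}(x)\dd x,\qquad
\sigma_\eta=\eta^{-1}\int_{\R^4}\Delta(x)\Delta(y)\rho_\eta^{(3)}(x,y)\dd x\dd y.
\]
Put $\mu^*(\epsilon)=\sup\{\eta:\mu_\eta\le\epsilon\}$ and
$\TCL(\epsilon)=(1-\epsilon)\mu^*(\epsilon)$. Under B.1, we have
$\mu_\eta=\EP\sum_xG(Y_x)=O(\eta)$ by \eqref{eq:G} and \eqref{eq:first} below.

\begin{theorem}
\label{thm:rayleigh}
Suppose that $G(t)=1-e^{-t}$, that B.1 holds, and that
\[
\text{C.2:}\qquad\sigma_\eta=o(\mu_\eta),\quad\eta\to0.
\]
Then $Q(\eta)\sim\mu_\eta$, and for each $\lambda>1$ and all small $\epsilon$,
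\begin{equation}
\mu^*(\epsilon/\lambda)\le\frac{\TC(\epsilon)}{1-\epsilon}\le\mu^*(\lambda\epsilon).
\label{eq:sandwich}
\end{equation}
Suppose also that
\[
\text{D:}\qquad\mu_\eta\sim g(\eta)\ \text{for some $g>0$ with $g(\eta)/\eta$
non-decreasing near $0$.}
\]
Then $\TC(\epsilon)\sim\TCL(\epsilon)$ as $\epsilon\to0$.
\end{theorem}
\begin{IEEEproof}
Averaging over the fading gives $Q=\EP[1-\prod_x(1-\Delta(x))]$. The bracket is
the probability of a union of independent events with probabilities $\Delta(x)$.
The first two inclusion--exclusion bounds and \eqref{eq:campbell} give
\begin{equation}
\mu_\eta-\sigma_\eta/2\le Q(\eta)\le\mu_\eta.
\label{eq:bonf}
\end{equation}
This proves $Q(\eta)\sim\mu_\eta$ and the left side of \eqref{eq:sandwich}. By
Theorem~\ref{thm:upper}, $Q(\eta)<\epsilon$ forces $\eta<(\epsilon/c)^{2/\alpha}$.
For small $\epsilon$ we have $\mu_\eta\le\lambda Q(\eta)$ in that range, which
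gives the right side. Under D, apply Lemma~\ref{lem:invert} to $f=Q$ and to
$f=\mu$.
\end{IEEEproof}

\emph{Remarks:}
\begin{enumerate}
\item The proof in \cite[App.~G]{GAH} takes $\mu_\eta$ to be convex near zero.
Since $\mu_\eta\to0$, convexity implies D with $g=\mu$. Condition D also holds
whenever $\mu_\eta\sim\gamma\eta^\kappa$, as B.1 then forces $\kappa\ge1$.
\item Condition D cannot simply be omitted. Appendix~\ref{app:example} gives a
protocol that satisfies all the printed hypotheses of \cite[Thm.~7]{GAH} but has
$\TC(\epsilon)\not\sim\TCL(\epsilon)$.
\end{enumerate}

\section{Conclusions}
When the networks of all densities are built from one marked point process, the
low-density outage laws become applications of dominated convergence. For ALOHA,
the dominating term is a bound on the share of the outage due to one interferer.
For CSMA, it is a power of the interference in one fixed hard-core process. A
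packing bound limits the exponent and allows the outage laws to be inverted. Only
the leading term of the desired fading distribution and one moment of the
interfering fading need to be assumed.

\appendices

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:upper}}
\label{app:bounds}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
For fixed $x$, \eqref{eq:loss} gives
$\E\min\{1,Y_x\}\le(1+s\E[h])\min\{1,\|x-r\|^{-\alpha}\}$. Applying
\eqref{eq:squares} to $M=\eta\mathcal{K}_\eta$, we obtain
\begin{equation}
\EP\sum_{x\in\Phi_t}\min\{1,Y_x\}\le(1+s\E[h])\,L\,C_\eta\,\eta.
\label{eq:first}
\end{equation}
By \eqref{eq:G}, $G(\sum_xY_x)\le C_G\sum_x\min\{1,Y_x\}$. Hence
$Q(\eta)=O(\eta)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Call a transmitter isolated if no other lies at distance less than
$2\eta^{-1/2}$, and let $q$ be the Palm probability of being isolated. The disc
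$B(o,\eta^{-1/2})$ contains at most one isolated transmitter. On average it
contains $\eta q\cdot\pi/\eta$ of them. Thus $q\le1/\pi<1/2$.

So, with Palm probability at least $1/2$, some interferer is within distance
$(2+R)\eta^{-1/2}$ of the receiver. Choose one using the locations alone. By
\eqref{eq:loss}, it has $Y_x\ge b\,h_x\eta^{\alpha/2}$, where
$b=s/(1+(2+R)^\alpha)$. Discarding the other interferers and using \eqref{eq:G}
and $\eta\le1$,
\[
Q(\eta)\ge\tfrac12\,\E\,G(b\,h\,\eta^{\alpha/2})
\ge\tfrac12\,c_G\,\E\big[\min\{1,bh\}^\nu\big]\,\eta^{\alpha\nu/2}.
\]
The last expectation is positive by \eqref{eq:fading}.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:aloha}}
\label{app:aloha}
\begin{IEEEproof}
Here $\EP$ refers to $\Phi$, whose points carry independent uniform marks
$m_x\in(0,1)$. All sums run over the points with $Y_x>0$. Put
\[
I_\eta=\sum_x\ind(m_x\le\eta)Y_x,
\]
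and let $I_\eta^x$ be the same sum without the term $x$. By the selection rule and
the independence of the marks, $Q(\eta)=\EP G(I_\eta)$.

By \eqref{eq:first} at density one, $\EP\sum_x\min\{1,Y_x\}<\infty$. Almost surely
no point lies at $r$, because $\rho^{(2)}$ exists, so every $Y_x$ is finite.
Therefore $\sum_xY_x<\infty$, and $I_\eta^x\le I_\eta\to0$ almost surely as
$\eta\to0$.

Since $G(0)=0$, we have the identity
\[
G(I_\eta)=\sum_x\ind(m_x\le\eta)\,\frac{Y_x}{Y_x+I_\eta^x}\,G(Y_x+I_\eta^x).
\]
Given $\Phi$, the mark $m_x$ is independent of $(Y_x,I_\eta^x)$. Hence
\[
\frac{Q(\eta)}\eta=\EP\sum_x\frac{Y_x}{Y_x+I_\eta^x}\,G(Y_x+I_\eta^x).
\]
By \eqref{eq:G}, the summand is at most $C_G\min\{1,Y_x\}$. It tends to $G(Y_x)$
because $G$ is right-continuous. Dominated convergence and \eqref{eq:campbell}
give
\[
\frac{Q(\eta)}\eta\to\EP\sum_xG(Y_x)=\gA<\infty.
\]
Finally, $Q(1)>0$ by Theorem~\ref{thm:upper}, so with positive probability some
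$Y_x$ is positive. Thus $\gA>0$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:csma}}
\label{app:csma}
\begin{IEEEproof}
The typical point of $\Psi$ has $t_o\le a^2$ with probability $1-e^{-\pi a^2}$,
the ratio of the densities of $\Psi_a$ and $\Psi$. By \eqref{eq:coupling} and the
selection rule,
\begin{equation}
(1-e^{-\pi a^2})\,a^{\alpha\nu}Q(\eta)
=\E_\Psi\big[\ind(t_o\le a^2)\,a^{\alpha\nu}G(sa^{-\alpha}J_a)\big],
\label{eq:exact}
\end{equation}
where
\[
J_a=\sum_{x\in\Psi\setminus\{o\}}\ind(t_x\le a^2)\,h_x\,a^\alpha\ell(ax-r).
\]

Every point in this sum has $\|x\|\ge1$. A unit square contains at most four
points of $\Psi$, one in each quarter. So \eqref{eq:squares} gives
$\sum_x\|x\|^{-\alpha}\le4L$. Minkowski's inequality, applied conditionally on
$\Psi$, yields
\[
\E_\Psi[J^\nu]\le(4L)^\nu\,\E[h^\nu]<\infty.
\]
In particular, $J<\infty$ almost surely.

For $a\ge2R$ we have $\|ax-r\|\ge a\|x\|/2$. By \eqref{eq:loss}, the term of $J_a$
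at $x$ is then at most $2^\alpha h_x\|x\|^{-\alpha}$, and it tends to
$h_x\|x\|^{-\alpha}$ as $a\to\infty$. Thus $J_a\le2^\alpha J$ and $J_a\to J$
almost surely.

By \eqref{eq:G}, the integrand in \eqref{eq:exact} is at most
$C_G(2^\alpha sJ)^\nu$. By \eqref{eq:fading}, it tends to $c_0(sJ)^\nu$. Dominated
convergence gives
\[
a^{\alpha\nu}Q(\eta)\to c_0\,s^\nu\,\E_\Psi[J^\nu].
\]
Since $a^{-2}\sim\pi\eta$ by \eqref{eq:density}, this says that
$Q(\eta)/\eta^{\alpha\nu/2}\to\gC$. The limit is positive by
Theorem~\ref{thm:upper}.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:moment}}
\label{app:moment}
\begin{IEEEproof}
The multivariate Mecke equation \cite[Thm.~4.4]{LP} states that, for a unit-rate
PPP $\Pi$ and measurable $f\ge0$,
\[
\E\sum^{\ne}_{z_0,\dots,z_k\in\Pi}f(z_0,\dots,z_k,\Pi)
=\int\E f\big(z_0,\dots,z_k,\Pi\cup\{z_0,\dots,z_k\}\big)\dd z_0\cdots\dd z_k.
\]
Added points $(x_i,t_i)$ with distinct heights are all kept exactly when the $x_i$
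are at least distance one apart and $\Pi$ avoids all their cylinders. For such
$x_i$, the product density of $\Psi$ is therefore
\[
\int_{(0,\infty)^{k+1}}\exp\Big(-\operatorname{vol}\bigcup_{i=0}^k
B(x_i,1)\times(0,t_i)\Big)\dd t_0\cdots\dd t_k.
\]
On the region $t_{\tau(0)}>\dots>t_{\tau(k)}$, change variables to the gaps
$u_j=t_{\tau(j)}-t_{\tau(j+1)}$ for $j<k$ and $u_k=t_{\tau(k)}$. The volume equals
$\sum_ju_jU_{\tau,j}$, and integrating over $u_j>0$ gives \eqref{eq:rho}.

Now expand $J^\nu$ and group the terms according to which of the $\nu$ indices
coincide. Average over the fading, and apply \eqref{eq:campbell} to $\Psi$, whose
density is $1/\pi$. The result is $\pi A_I$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:invert}}
\label{app:invert}
\begin{IEEEproof}
Fix $\lambda>1$ and choose $\delta\le\eta_0$ with $g/\lambda<f<\lambda g$ on
$(0,\delta]$. The function $g$ is strictly increasing and tends to zero at zero.
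Hence $m=g^*(\epsilon)$ is positive and tends to zero with $\epsilon$. Take
$\epsilon$ so small that $\lambda^2m<\delta$ and
$\epsilon<c\,\delta^{\alpha\nu/2}$. Then
\begin{align*}
f(m/\lambda^2)&<\lambda g(m/\lambda^2)\le g(m/\lambda)\le\epsilon,\\
f(\eta)&>g(\eta)/\lambda\ge g(\lambda m)>\epsilon
&&\text{for }\lambda^2m\le\eta\le\delta,\\
f(\eta)&\ge Q(\eta)\ge c\,\delta^{\alpha\nu/2}>\epsilon
&&\text{for }\eta>\delta,
\end{align*}
where the last line uses Theorem~\ref{thm:upper}. Both suprema therefore lie in
$[m/\lambda^2,\lambda^2m]$, and $\lambda>1$ was arbitrary.
\end{IEEEproof}

\section{A Counterexample Without Condition D}
\label{app:example}
This appendix is not used in any of the proofs. Besides B.1 and C.2, the
hypotheses on the protocol in \cite[Thm.~7]{GAH} are the standing assumption B.2
and Condition C.1:
\begin{align*}
\text{B.2:}\quad&\lim_{\eta\to0}\eta\,
\mathcal{K}_\eta\big(B(o,R_1\eta^{-1/2})\big)>0\quad\text{for some }R_1>0,\\
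\text{C.1:}\quad&\lim_{\eta\to0}\frac1{\eta\,\sigma_\eta}
\int_{\R^2}\Delta(x)^2\rho^{(2)}_\eta(x)\dd x>2.
\end{align*}

Let $\Phi$ be a PPP and let all gains be exponential with mean one. Then
$\Delta>0$ everywhere and $\gamma_0=\int\Delta<\infty$. For small $\eta$, consider
two schemes of density $\eta$. The first is ALOHA, for which
$\mu_\eta=\gamma_0\eta$. The second selects nodes independently with probability
$p$, and then silences each selected node that has another selected node within
distance one. Here $p$ is the smaller root of $pe^{-\pi p}=\eta$, so $p\ge\eta$
and $p\sim\eta$. The second scheme has
\[
\mu_\eta\le\frac{p^2}\eta\int_{\|x\|\ge1}\Delta(x)\dd x\le\beta\gamma_0\eta,
\qquad\eta\le\beta^{2N},
\]
for some $\beta\in(0,1)$ and some integer $N$.

Choose between the schemes by tossing one biased coin for the whole network. The
resulting process is stationary and isotropic, and its product densities are
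convex combinations of those of the two schemes. So a suitable bias gives
$\mu_\eta$ any prescribed value in $[\beta\gamma_0\eta,\gamma_0\eta]$. For every
bias,
\[
\rho_\eta^{(2)}\le p^2,\qquad\rho_\eta^{(3)}\le p^3,\qquad
\rho_\eta^{(2)}(x)=\eta^2\ \text{ for }\|x\|>2.
\]
It follows that $C_\eta\to1$, that the limit in B.2 is $\pi R_1^2$, that
$\sigma_\eta=O(\eta^2)=o(\mu_\eta)$, and that the limit in C.1 is infinite. All
four conditions hold.

Use ALOHA for $\eta\ge\beta^{2N}$. For each $n>N$, prescribe
$\mu_\eta=\gamma_0\beta^{2n}$ on $[\beta^{2n},\beta^{2n-1}]$, and interpolate
linearly on $[\beta^{2n-1},\beta^{2n-2}]$. This function is continuous and
non-decreasing. It is attainable because its corners lie on the lines
$\gamma_0\eta$ and $\beta\gamma_0\eta$.

The upper bound in \eqref{eq:bonf} is strict here, since $\Delta>0$ and there are
at least two interferers with positive probability. We can therefore choose
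$\epsilon_n$ with $Q(\beta^{2n-1})<\epsilon_n<\gamma_0\beta^{2n}$. Then
$\epsilon_n\to0$, and for large $n$,
\[
\TC(\epsilon_n)\ge(1-\epsilon_n)\beta^{2n-1},\qquad
\TCL(\epsilon_n)\le(1-\epsilon_n)\beta^{2n}.
\]
Hence $\TC(\epsilon_n)/\TCL(\epsilon_n)\ge1/\beta>1$.

\end{document}
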